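\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\tr}{tr}

\title{Rationality of $\SL_2$-representation varieties in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_g$ be the fundamental group of a closed orientable surface of genus $g$. We prove that $\Hom(\Gamma_2,\SL_2)$ and its character variety are rational over $\Q$. On the other hand, the generic fiber of the commutator map of $\SL_2$ is not stably rational, so the known argument for $\GL_n$ does not carry over. For $g\geq 3$ we show that both varieties have trivial Artin--Mumford invariant, but we do not decide whether they are rational.
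\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic zero and an integer $g\geq 2$, and let
$$\Gamma_g=\langle a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]=1\rangle,\qquad [a,b]=aba^{-1}b^{-1}.$$
Rapinchuk, Benyash-Krivetz and Chernousov proved in \cite{RBC} that $\Hom(\Gamma_g,\GL_n)$ is geometrically irreducible and rational over $\Q$. For $\SL_n$ they obtained irreducibility, but only unirationality: fixing the determinant of the last generator adds a norm equation to their parametrization. This leaves the following problem.

\begin{question}\label{q}
Is $\Hom(\Gamma_g,\SL_n)$ rational? Is its quotient by conjugation rational?
\end{question}

The second part is a non-linear instance of the rationality problem for fields of invariants of $\PGL_n$. To our knowledge, no case with $n,g\geq 2$ of either part has been decided in the literature. We settle the first case. Write
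$$R_g=\Hom(\Gamma_g,\SL_2),\qquad X_g=R_g/\!\!/\PGL_2$$
for the representation variety and the character variety over $k$, with their reduced structures. By \cite{RBC} they are geometrically irreducible, of dimensions $6g-3$ and $6g-6$.

\begin{theorem}\label{thm:main}
The varieties $R_2$ and $X_2$ are rational over $k$.
\end{theorem}

The parametrizations are explicit. In particular, there are six functions on the variety of $\SL_2$-characters of $\Gamma_2$ in terms of which the trace of every element is a rational function with coefficients in $\Q$. Since $R_2$ is smooth at absolutely irreducible representations \cite{Gol84}, it also follows that these satisfy weak approximation over every number field.

\subsection{Strategy}
A surface of genus two is the double of a pair of pants. An irreducible $\SL_2$-representation of a pair of pants is determined up to conjugation by its three boundary traces $x,y,z$. Hence a general representation of $\Gamma_2$ has isomorphic restrictions to the two halves, and it is obtained by gluing two copies of one representation along the boundary. The gluing parameters are algebraic versions of Goldman's twist flows \cite{Gol86}.

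The gluing takes place in $\SL_2$ when two norm equations hold. A third conic expresses that $x,y,z$ come from matrices defined over the ground field. We do not solve these three equations for given traces. Instead we take their other variables as free parameters, and observe that the equations are then jointly \emph{linear} in $x,y,z$. Choosing the unknowns so that the equations become linear is also the principle behind \cite{RBC}, where it is applied to matrix entries.

\subsection{Commutators and higher genus}
Forgetting the last handle gives a map $R_g\to \SL_2^{2g-2}$ whose fibers are the commutator varieties
$$V_M=\{(a,b)\in \SL_2\times\SL_2 : [a,b]=M\}.$$
The proof for $\GL_n$ goes through the rationality of the corresponding generic fiber. For $\SL_2$ this step is false.

\begin{theorem}\label{thm:comm}
Let $K$ be a field of characteristic zero and let $M\in\SL_2(K)$ have trace $t\neq\pm2$. If $t-2$ is not a square in $K(\sqrt{t+2})$, then $V_M$ is not stably rational over $K$. This applies to the generic fiber of the commutator map of $\SL_2$, and to the generic fiber of $R_g\to\SL_2^{2g-2}$ for every $g\geq 2$.
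\end{theorem}

Thus $R_2$ is rational, although it is fibered over a rational variety with stably irrational generic fiber. The obstruction in Theorem \ref{thm:comm} is an unramified Brauer class, and one may hope to use it to show that $R_g$ is irrational for large $g$. The next result says that no such class exists on the total space.

\begin{theorem}\label{thm:br}
For every $g\geq 2$, the unramified Brauer groups of $k(R_g)$ and $k(X_g)$ over $k$ consist of constant classes.
\end{theorem}

For $k=\C$ this means that the Artin--Mumford invariant $H^3(-,\Z)_{\mathrm{tors}}$ of \cite{AM} vanishes on the smooth projective models of $R_g$ and $X_g$. Our answer to Question \ref{q} is only partial: we do not decide it for $g\geq 3$ or for $n\geq 3$.

\begin{remark}
The variety $V_M$ maps to a Markoff cubic surface, which is birational to a Ch\^atelet surface. The Brauer class that we use is the pullback of a standard class on the latter (see \cite{CSS}), and the Brauer groups of Markoff surfaces were computed in \cite{CWX,LM}. What has to be checked here is which classes survive on $V_M$. For the arithmetic of the equation $[a,b]=M$, see \cite{GMS}.
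\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Notation}
For $a,b\in \SL_2$ we put
$$x=\tr a,\quad y=\tr b,\quad z=\tr ab,\quad \Delta=x^2+y^2+z^2-xyz-4,$$
and we call $(x,y,z)$ the traces of the pair $(a,b)$. We write $(f,h)$ for the class of a quaternion algebra in the Brauer group. We use the following classical facts of Vogt and Fricke (see \cite{Gol09} and \cite[Chapter 3]{MR}).

\begin{lemma}\label{lem:fricke}
Let $F$ be a field of characteristic zero.
\begin{enumerate}
\item The trace of a word in $a,b\in \SL_2(F)$ is given by a universal polynomial in $\Z[x,y,z]$, and $\tr[a,b]=\Delta+2$. The $\Z[x,y,z]$-span of $1,a,b,ab$ is a ring. If $\Delta\neq0$, these four matrices form a basis of $M_2(F)$.
\item If $F$ is algebraically closed, the pairs with given traces $(x,y,z)$ satisfying $\Delta\neq0$ form a single non-empty orbit, on which $\PGL_2(F)$ acts freely.
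\item A triple $(x,y,z)\in F^3$ with $(x^2-4)\Delta\neq0$ comes from a pair in $\SL_2(F)$ if and only if $(x^2-4,\Delta)=0$ in $\Br(F)$.
\end{enumerate}
\end{lemma}

Let us recall how (3) follows from (1) and (2). Choose a pair over $\overline F$ with the given traces. The $F$-span of $1,a,b,ab$ is a quaternion algebra. It is generated by the anticommuting elements $a-a^{-1}$ and $ab-ba$, whose squares are $x^2-4$ and $\Delta$. If it is split, an isomorphism with $M_2(F)$ gives the required pair. Conversely, if $a,b\in\SL_2(F)$, then it equals $M_2(F)$.

\subsection{Preliminary reductions}
We use the presentation
$$\Gamma_2=\langle a,b,u,v\mid uau^{-1}\cdot vbv^{-1}=ab\rangle.$$
It is a standard one, since the relation is equivalent to $[a^{-1},u][v,b]=1$. Accordingly, we write the points of $R_2$ as quadruples $(a,b,u,v)$ of matrices.

In characteristic zero, a morphism between geometrically integral varieties of the same dimension which is injective on $\overline k$-points is birational. Hence it is enough to construct non-empty open subsets $\Omega\subset\A^9_k$ and $\Omega'\subset\A^6_k$ and morphisms
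$$\varphi\colon\Omega\to R_2,\qquad \psi\colon\Omega'\to X_2$$
which are injective on $\overline k$-points.

\subsection{Gluing two pairs of pants}
Let $a,b\in\SL_2(\overline k)$ satisfy $\Delta\neq 0$. To a point $w=(p_0,p_1,q_0,q_1,s_0)\in\overline k^{\,5}$ we attach the matrices
$$p=p_0+p_1a,\qquad q=q_0+q_1b,\qquad s=s_0+ab.$$
They have the same non-zero determinant exactly when
\begin{equation}\label{eq:norm}
p_0^2+p_0p_1x+p_1^2\;=\;q_0^2+q_0q_1y+q_1^2\;=\;s_0^2+s_0z+1\;\neq\;0.
\end{equation}
In this case we put
$$\rho(a,b;w)=(a,\;b,\;sp^{-1},\;sq^{-1}).$$

\begin{lemma}\label{lem:glue}
The quadruple $\rho(a,b;w)$ is an irreducible representation of $\Gamma_2$ in $\SL_2(\overline k)$. Its conjugacy class depends only on $(x,y,z,w)$, and it determines $(x,y,z,w)$.
\end{lemma}

\begin{proof}
The matrices $u=sp^{-1}$ and $v=sq^{-1}$ have determinant $1$. Since $p,q,s$ commute with $a,b,ab$ respectively,
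$$uau^{-1}\cdot vbv^{-1}=sas^{-1}\cdot sbs^{-1}=ab.$$
So $\rho(a,b;w)$ is a representation, and it is irreducible by Lemma \ref{lem:fricke}(1). For $h\in\GL_2(\overline k)$ we have
$$\rho(hah^{-1},hbh^{-1};w)=h\,\rho(a,b;w)\,h^{-1}.$$
By Lemma \ref{lem:fricke}(2), the conjugacy class therefore depends only on $(x,y,z,w)$. By the same formula, it remains to show that the quadruple $(a,b,u,v)$ determines $w$.

The equations $sas^{-1}=uau^{-1}$ and $sbs^{-1}=vbv^{-1}$ determine $s$ up to a scalar, because $a$ and $b$ generate $M_2(\overline k)$. As $1$ and $ab$ are linearly independent, the normalization $s=s_0+ab$ fixes this scalar, and hence $s_0$. Then $p=u^{-1}s$ and $q=v^{-1}s$ are determined. So are their coefficients, since $a$ and $b$ are not scalar.
\end{proof}

\subsection{Solving for the traces}

\subsubsection{The character variety}
Take $(x,w)$ as coordinates on $\A^6$. Where $q_0q_1s_0\neq0$, the two equalities in \eqref{eq:norm} have the unique solution
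$$y=\frac{d-q_0^2-q_1^2}{q_0q_1},\qquad z=\frac{d-s_0^2-1}{s_0},\qquad\text{where } d=p_0^2+p_0p_1x+p_1^2.$$
Let $\Omega'$ be the open subset on which moreover $d\Delta\neq0$. It is non-empty: at $x=3$, $w=(1,1,1,1,1)$ we find $y=z=3$, $d=5$ and $\Delta=-4$.

By Lemmas \ref{lem:fricke}(2) and \ref{lem:glue}, each point of $\Omega'(\overline k)$ defines a conjugacy class of irreducible representations, and distinct points define distinct classes. An irreducible representation is determined up to conjugation by its character, so we obtain an injective map $\Omega'(\overline k)\to X_2(\overline k)$.

The inverses of $p,q,s$ are their adjugates divided by $d$. Hence, by Lemma \ref{lem:fricke}(1), the trace of any given element of $\Gamma_2$ in $\rho(a,b;w)$ is a polynomial in $x,y,z,w,d^{-1}$ with integer coefficients. The ring $k[X_2]$ is generated by trace functions \cite{Pro}, so our map comes from a $k$-morphism $\psi\colon\Omega'\to X_2$. This proves that $X_2$ is rational.

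\subsubsection{The representation variety}
For $\mu\neq0$ consider the matrices of determinant one
\begin{equation}\label{eq:slice}
a=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad
b=\begin{pmatrix}\nu&(\nu y-\nu^2-1)/\mu\\ \mu&y-\nu\end{pmatrix}.
\end{equation}
Their traces are $x$ and $y$, and
$$\tr ab=x\nu-\mu+(\nu y-\nu^2-1)/\mu.$$
This is an affine-linear function of $x$ and $y$. Therefore the equalities in \eqref{eq:norm} and the condition $z=\tr ab$ form a linear system in $x,y,z$:
\begin{equation}\label{eq:system}
\begin{pmatrix}p_0p_1&0&-s_0\\0&q_0q_1&-s_0\\ \mu\nu&\nu&-\mu\end{pmatrix}
\begin{pmatrix}x\\y\\z\end{pmatrix}
=\begin{pmatrix}s_0^2+1-p_0^2-p_1^2\\ s_0^2+1-q_0^2-q_1^2\\ 1+\mu^2+\nu^2\end{pmatrix}.
\end{equation}

Take $(w,\mu,\nu,\lambda,\tau)$ as coordinates on $\A^9$. Let $\Omega$ be the open subset on which $\lambda\mu\neq0$, the matrix of \eqref{eq:system} is invertible, and the solution satisfies $(s_0^2+s_0z+1)\Delta\neq0$. When all nine coordinates equal $1$, the matrix has determinant $1$ and the solution is $x=y=z=3$. So $\Omega$ is non-empty. On $\Omega$ the solution $x,y,z$ is given by regular functions, and we define
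$$\varphi(w,\mu,\nu,\lambda,\tau)=h\,\rho(a,b;w)\,h^{-1},\qquad h=\begin{pmatrix}\lambda&\tau\\0&1\end{pmatrix},$$
with $a,b$ as in \eqref{eq:slice}. By Lemma \ref{lem:glue}, this is a $k$-morphism $\Omega\to R_2$.

It remains to see that $\varphi$ is injective. The second row of $hah^{-1}$ is $(1/\lambda,\,-\tau/\lambda)$. Hence the image of a point determines $h$, and so it determines the quadruple $\rho(a,b;w)$. The first column of $b$ gives $\nu$ and $\mu$, and Lemma \ref{lem:glue} gives $w$. Thus $R_2$ is rational, and Theorem \ref{thm:main} is proved. \qed

\section{A stably irrational commutator variety}

Let $K$ be a field of characteristic zero and let $M\in\SL_2(K)$ have trace $t\neq\pm2$. We give $V_M$ its reduced structure and put
$$\delta=t-2,\qquad\varepsilon=t+2.$$
We use the following standard facts on Brauer groups (see \cite{CTS,GS}).
\begin{itemize}
\item For a finitely generated regular extension $E/K$, the unramified group $\Br_\nr(E/K)$ is the Brauer group of any smooth proper model. It equals $\Br(K)$ if $E$ is stably rational.
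\item A smooth conic $C$ over a field $F$ is determined by its class in $\Br(F)$. This class generates the kernel of $\Br(F)\to\Br(F(C))$ (Witt).
\item The corestrictions of the residues of a class in $\Br(K(x))$ at the closed points of $\Pp^1_K$ add up to zero, and a class without residues is constant (Faddeev).
\end{itemize}

\subsection{A general lemma}
Let $B\subset\Br(K(x))$ be the subgroup generated by $(\delta,x^2-4)$ and $(\delta,x^2-\varepsilon)$.

\begin{lemma}\label{lem:conics}
The variety $V_M$ is geometrically integral. The generic fiber of $x=\tr a\colon V_M\to\A^1$ is birational to a product $C_0\times C_1$ of conics over $K(x)$ whose classes generate $B$. In particular, $B$ is the kernel of $\Br(K(x))\to\Br(K(V_M))$.
\end{lemma}

\begin{proof}
Taking traces gives a morphism $\pi$ from $V_M$ to the geometrically integral surface
$$S:\quad x^2+y^2+z^2-xyz=\varepsilon,$$
on which $\Delta=\delta\neq0$. Over any extension $F$ of $K$, an element of $\SL_2(F)$ of trace $t$ is conjugate to $M$ under $\GL_2(F)$. By Lemma \ref{lem:fricke}(2), every geometric fiber of $\pi$ is therefore a single free orbit of the centralizer of $M$ in $\PGL_2$, which is a one-dimensional torus. As $V_M$ is a fiber of a morphism between smooth varieties of dimensions $6$ and $3$, its geometric components have dimension at least $3$. So they all dominate $S$, and there is only one.

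The generic fiber of $x\colon S\to\A^1$ is the affine conic $y^2-xyz+z^2=\varepsilon-x^2$. Let $C_0$ be its projective closure. By the identity $(f,h)=(f+h,-fh)$, its class is
$$(x^2-4,\;\varepsilon-x^2)=\bigl(\delta,\;(x^2-4)(x^2-\varepsilon)\bigr).$$

The generic fiber of $\pi$ is geometrically isomorphic to $\mathbb G_m$, so it is an open subset of a conic $C$ over $K(S)$. By Lemma \ref{lem:fricke}(3) and the remark on conjugacy above, $C$ has a point over an extension of $K(S)$ if and only if this extension splits $(\delta,x^2-4)$. By Witt's theorem, $C$ is the base change of the conic $C_1/K(x)$ with this class. The classes of $C_0$ and $C_1$ generate $B$, and the last assertion follows by applying Witt's theorem twice.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}\label{sec:comm}
Stable rationality is preserved by extension of the ground field. So we may assume that $\varepsilon=\eta^2$ with $\eta\in K$, and that $\delta$ is not a square in $K$. The elements $2,-2,\eta,-\eta$ are distinct because $t\neq\pm2$. Consider
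$$\beta=\bigl(\delta,\;(x-2)(x-\eta)\bigr)\in\Br(K(x)).$$
Since $B$ dies in $K(V_M)$, the image of $\beta$ in $\Br(K(V_M))$ equals
$$\bigl(\delta,\;(x\pm2)(x\pm\eta)\bigr)$$
for each of the four choices of signs.

Let $\omega$ be a discrete valuation of $K(V_M)$ which is trivial on $K$. If $\omega(x)<0$, then $(x-2)(x-\eta)$ has even valuation. If $\omega(x)\geq0$, at most one of the four functions $x\pm2$, $x\pm\eta$ has positive valuation, so one of the four products is a unit. As $\delta$ is a unit, the image of $\beta$ is unramified at $\omega$ in both cases.

Suppose that this image comes from $\gamma\in\Br(K)$. Then $\beta-\gamma\in B$ by Lemma \ref{lem:conics}. Every element of $B$ has the same residue at $x=2$ and at $x=-2$. But $\beta-\gamma$ has the non-trivial residue $\delta\in K^*/K^{*2}$ at $x=2$, and it is unramified at $x=-2$. Hence $\Br_\nr(K(V_M)/K)$ contains a non-constant class, and $V_M$ is not stably rational.

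For the last assertion we must check that $t-2$ and $t^2-4$ are not squares. This is clear if $M$ is the generic point of $\SL_2$, because $k(\SL_2)$ is purely transcendental over $k(t)$. Now let
\begin{equation}\label{eq:generic}
K=k(\SL_2^{2g-2}),\qquad M=\bigl([a_1,b_1]\cdots[a_{g-1},b_{g-1}]\bigr)^{-1}.
\end{equation}
The variety $\SL_2^{2g-2}$ is normal. So a regular function which is a square in $K$ restricts to a square in $k[\theta]$ on the line
$$a_1=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad b_1=\begin{pmatrix}1&\theta\\1&1+\theta\end{pmatrix},\qquad a_i=b_i=1\quad(i>1).$$
On this line $t=2-9\theta/4$. Hence none of $t-2$, $t+2$ and $t^2-4$ is a square in $K$. \qed

\subsection{Proof of Theorem \ref{thm:br}}
The class $\beta$ requires a square root of $\varepsilon$. We first show that without one there is no obstruction.

\begin{lemma}\label{lem:fiber}
If $\varepsilon$ is not a square in $K$, every class in $\Br_\nr(K(V_M)/K)$ is constant.
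\end{lemma}

\begin{proof}
Choose a smooth proper model $Y\to\Pp^1_K$ of $V_M$ with generic fiber $C_0\times C_1$, and let $\xi\in\Br(Y)$. Geometrically, $C_0\times C_1$ has trivial Brauer group, and its Picard group is $\Z^2$ with trivial Galois action. By the Hochschild--Serre spectral sequence, the restriction of $\xi$ to $C_0\times C_1$ comes from a class $\xi_0\in\Br(K(x))$.

Let $P$ be a closed point of $\Pp^1_K$ with residue field $\kappa$, and identify the completion of $K(x)$ at $P$ with $\kappa((\varpi))$. Let $E/\kappa$ be an extension such that $B$ dies in $E((\varpi))$. Then $C_0\times C_1$ has an $E((\varpi))$-point, which extends to an $E[[\varpi]]$-point of $Y$. So $\xi_0$ becomes unramified over $E((\varpi))$. In other words, its residue at $P$ lies in the kernel of $H^1(\kappa,\Q/\Z)\to H^1(E,\Q/\Z)$.

Let $\Sigma$ consist of the three closed points $x=2$, $x=-2$ and $x^2=\varepsilon$. If $P\notin\Sigma$, the two generators of $B$ are unramified at $P$; this includes $P=\infty$. We can then take for $E$ the function field of a product of two conics over $\kappa$. Since $\kappa$ is algebraically closed in $E$, the residue of $\xi_0$ at $P$ vanishes. If $P\in\Sigma$, we can take $E=\kappa(\sqrt\delta)$, so the residue is either trivial or the class of $\delta$.

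After changing $\xi_0$ by an element of $B$, we may thus assume that it is unramified at $x=-2$ and at $x^2=\varepsilon$. Its only possible residue is then at the rational point $x=2$. By Faddeev's theorem, $\xi_0$ is constant.
\end{proof}

\subsubsection{The representation variety}
Let $K$ and $M$ be as in \eqref{eq:generic}, so that $k(R_g)=K(V_M)$. We saw in Section \ref{sec:comm} that $\varepsilon$ is not a square in $K$. By Lemma \ref{lem:fiber}, a class $\xi\in\Br_\nr(k(R_g)/k)$ is the image of some $\gamma\in\Br(K)$.

The conics $C_0$ and $C_1$ extend to smooth conics over $\A^1_K\setminus\Sigma$. Choose $r\in K^*$ such that $x_0=r+r^{-1}$ is not in $\Sigma$. Then $x_0^2-4=(r-r^{-1})^2$ is a square, and $x_0^2-\varepsilon=(r-r^{-1})^2-\delta$ is a norm from $K(\sqrt\delta)$. So both conics have a $K$-point above $x_0$, and $V_M$ is birational to a smooth $K$-variety with a $K$-point.

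Spread out this variety and its point over an open subset of $\SL_2^{2g-2}$, and take a smooth compactification $\widetilde R$ of the total space. The point gives a rational section $\sigma\colon\SL_2^{2g-2}\dashrightarrow\widetilde R$. We have $\xi\in\Br(\widetilde R)$ and $\sigma^*\xi=\gamma$. Since $\widetilde R$ is proper, the valuative criterion shows that $\gamma\in\Br_\nr(K/k)$. This group is $\Br(k)$, because $\SL_2^{2g-2}$ is rational. Hence $\xi$ is constant.

\subsubsection{The character variety}
The locus $X_g^{\mathrm{irr}}$ of irreducible characters is smooth \cite{Gol84}, and above it $R_g$ is a $\PGL_2$-torsor. Let $\alpha\in\Br(X_g^{\mathrm{irr}})$ be the class of this torsor. The quotient of the torsor by a Borel subgroup is the conic bundle of $\alpha$, and $k(R_g)$ is purely transcendental over its function field. Hence $\alpha$ generates the kernel of $\Br(k(X_g))\to\Br(k(R_g))$. By the result for $R_g$, an unramified class on $X_g$ differs from a constant class by $0$ or by $\alpha$. So it is enough to show that $\alpha$ is ramified.

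Map $\Gamma_g$ onto the free group on $a,b$ by sending $a_1$ to $a$, $a_2$ to $b$, and the other generators to $1$. This gives a morphism $\A^3\setminus\{\Delta=0\}\to X_g^{\mathrm{irr}}$. As in the proof of Lemma \ref{lem:fricke}(3), the pullback of $\alpha$ is $(x^2-4,\Delta)$. If $\alpha$ were unramified, this pullback would be unramified too. Its residue along $\Delta=0$ is the class of $x^2-4$. The function field of this surface is the subfield of $k(r_1,r_2)$ fixed by $(r_1,r_2)\mapsto(r_1^{-1},r_2^{-1})$, where
$$x=r_1+r_1^{-1},\qquad y=r_2+r_2^{-1},\qquad z=r_1r_2+(r_1r_2)^{-1}.$$
The square root $r_1-r_1^{-1}$ of $x^2-4$ is not fixed. So the residue is non-trivial, $\alpha$ is ramified, and Theorem \ref{thm:br} follows. \qed

\end{document}
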